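\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf\# Step (#1): #2}}

\begin{document}

\title{Onset of Anomalous Dissipation in Leith's Model of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Kolmogorov cascade switches on in Leith's nonlinear diffusion model of turbulence. Every nontrivial spectrum that initially decays faster than $k^{-3}$, with or without forcing, converges at a power rate to a self-similar solution on both sides of the blow-up time. The decay condition is sharp, and the anomalous exponent lies in $[1.84,1.86]$. Earlier convergence theorems required compact support and gave no rate. We also show that vanishing viscosity selects the reflection wave of Nazarenko and Grebenev, which proves their law for the onset of dissipation, and we identify the viscous crossover at the blow-up time.
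\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its context}

\subsubsection{The model}
In Leith's model \cite{Leith,CN}, the energy spectrum $E(t,k)$ of homogeneous isotropic turbulence solves
\begin{equation}\label{e.leith}
 E_t=\tfrac18\big(k^{11/2}E^{1/2}(k^{-2}E)_k\big)_k+f(k)-\nu k^2E,\qquad k>0,
\end{equation}
where $f\geq0$ is a forcing and $\nu\geq0$ is the viscosity. When $f=\nu=0$, the Kolmogorov spectrum $(24\eps/11)^{2/3}k^{-5/3}$ is a steady state that carries the energy flux $\eps$. It holds finite energy at large $k$, so one expects energy to reach $k=\infty$ in a finite time $T$. Our goal is to describe the solution near this time and, with it, the dissipation rate
\[
 \eps_\nu(t):=\nu\int_0^\infty k^2E_\nu(t,k)\,dk
\]
of the viscous solution $E_\nu$ as $\nu\to0$.

\subsubsection{The physical motivation}
Connaughton and Nazarenko \cite{CN} found numerically that the spectrum formed at time $T$ is not the Kolmogorov one. It is $k^{-x_*}$, with an exponent $x_*\approx1.85$ that dimensional analysis does not determine. The Kolmogorov spectrum appears afterwards, behind a ``reflection wave'' that returns from $k=\infty$. Anomalous transients have also been seen in weak MHD turbulence \cite{GNNP} and in the EDQNM closure \cite{BCG}.

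Nazarenko and Grebenev \cite{NG} described a one-parameter family of self-similar reflection waves. They argued on physical grounds that viscosity selects the one with no thermal component $E\sim k^2$, and they predicted that dissipation then starts according to
\begin{equation}\label{e.onset}
 \eps(t)\sim c\,(t-T)^{\frac{3x_*-5}{3-x_*}}\qquad\text{as }t\downarrow T.
\end{equation}
We prove this scenario for the Cauchy problem.

\subsubsection{A broader porous medium class}
The substitution
\begin{equation}\label{e.change}
 E(t,k)=108^2\,k^{-5/3}\,u(t,r),\qquad r=k^{-1/3},
\end{equation}
turns \eqref{e.leith} into
\begin{equation}\label{e.pme}
 u_t=\Delta u^m+g(r)-\nu r^{-6}u,\qquad \Delta:=\partial_r^2+\frac{N-1}{r}\partial_r,
\end{equation}
with $m=3/2$, $N=37/2$, and $g=108^{-2}k^{5/3}f$. Transformations of this kind are well known; see \cite{IRS}. Kolmogorov spectra become constants, and $T$ becomes the time at which $u(t,0)$ turns positive.

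We treat all real $m>1$ and $N>2$. This covers the inviscid models
\[
 E_t=\big(k^pE^{m-1}(k^{1-d}E)_k\big)_k,\qquad x_K:=\frac{p-d}{m}>1,
\]
studied in \cite{TNGM}. For these, $u$ is a multiple of $k^{x_K}E$, $r=k^{-(x_K-1)/2}$, and $N=2+2m(x_K+d-1)/(x_K-1)$. The main examples are as follows.

\medskip
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline
 & Leith & gravity waves & capillary waves & sound & Alfv\'en waves & Kelvin waves\\
\hline\hline
$(m,d)$ & $(3/2,3)$ & $(3,2)$ & $(2,2)$ & $(2,3)$ & $(2,2)$ & $(3,1)$\\
$x_K$ & $5/3$ & $5/2$ & $7/4$ & $3/2$ & $2$ & $5/3$\\
$N$ & $37/2$ & $16$ & $50/3$ & $30$ & $14$ & $17$\\
\hline
\end{tabular}
\end{center}
\medskip

\subsubsection{The self-similar solution}
Set $\ell:=1/(m-1)$. The equation $u_t=\Delta u^m$ has a self-similar solution $G$, defined for all $t\in\R$, that fills a hole at $t=0$. In integer dimension it is the solution of Aronson and Graveleau \cite{AG}, and we construct it in Proposition~\ref{p.G}. For an anomalous exponent $\gamma=\gamma(m,N)\in(0,2\ell)$, it satisfies
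\begin{equation}\label{e.selfsim}
 G(\lambda^{1/\beta}t,\lambda r)=\lambda^\gamma G(t,r),\qquad G(0,r)=r^\gamma,\qquad \beta:=\frac1{2-(m-1)\gamma}.
\end{equation}
For $A>0$, let $G_A(t,r):=A\,G(A^{m-1}t,r)$. In Leith's model, we write $\cE_A$ for the spectrum that \eqref{e.change} associates with $G_A$, and we set $x_*:=(5+\gamma)/3$. The spectrum $\cE_A(t,\cdot)$ has a sharp front for $t<0$, is a multiple of $k^{-x_*}$ at $t=0$, and has a Kolmogorov tail for $t>0$.

\subsubsection{The shape defect function}
Consider the cumulative mass $M(t,r):=\int_0^ru(t,\rho)\rho^{N-1}d\rho$. Along $G_A$ it increases in time, so time can be eliminated: $G_A^m=H_A(r,M)$ for some function $H_A$. For a general solution, we study
\[
 \omega:=u^m-H_A(r,M).
\]
This is an analogue of the shape defect function that An, Henderson, and Ryzhik \cite{AHR1,AHR2} introduced for traveling waves. Demircigil and Henderson \cite{DH} formed it from a cumulative mass and bounded it by barriers, as we do.

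Self-similar blow-up is unstable because a perturbation moves the blow-up time. The function $\omega$ does not see this instability, since it vanishes on every time translate of $G_A$. We can therefore use methods designed for stable fronts, namely the barriers of Fife and McLeod \cite{FM} and the squeezing argument of Chen \cite{Chen}.

\subsection{Main Results}

Solutions are defined in Section~\ref{s.wp}, where they are shown to exist and be unique. In the first two theorems, we assume that $E_{\rm in}\geq0$ is bounded and continuous, that $0\leq f\in C_c^\infty((0,\infty))$, that $E_{\rm in}$ and $f$ are not both zero, and that
\begin{equation}\label{e.tail}
 k^3E_{\rm in}(k)\to0\qquad\text{as }k\to\infty.
\end{equation}

\begin{theorem}[Blow-up and reflection]\label{t.leith}
We have $1.84\leq x_*\leq1.86$. Let $E$ solve \eqref{e.leith} with $\nu=0$. Then there are $T,A,\kappa,C>0$ such that, for $k\geq C$ and $|t-T|\leq1/C$,
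\[
 k^{5/3}\,\big|E(t,k)-\cE_A(t-T,k)\big|\leq C\Big(k^{-1}+|t-T|^{\frac2{3-x_*}}\Big)^{x_*-\frac53+\kappa}.
\]
The flux at infinity $\eps(t):=\frac{11}{24}\lim_{k\to\infty}(k^{5/3}E(t,k))^{3/2}$ exists. It vanishes for $t\leq T$ and is positive for $t>T$. As $t\downarrow T$,
\[
 \eps(t)=c_A\,(t-T)^{\frac{3x_*-5}{3-x_*}}\big(1+O((t-T)^\kappa)\big),
\]
where $c_A>0$ depends only on $A$.
\end{theorem}

The assumption \eqref{e.tail} cannot be relaxed to $E_{\rm in}=O(k^{-3})$; see Proposition~\ref{p.sharp}. Our second result shows that $\eps$ is the limit of the viscous dissipation, and it resolves the singularity of \eqref{e.onset} at $t=T$.

\begin{theorem}[The inviscid limit]\label{t.visc}
Let $E$, $T$, $A$, and $\eps$ be as above, and let $E_\nu$ solve \eqref{e.leith} with the same data and $\nu>0$. The following hold as $\nu\downarrow0$.
\begin{itemize}
\item {\bf Anomalous dissipation:} $E_\nu$ increases to $E$ and, for every $t>0$,
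\[
 \int_0^t\eps_\nu(s)\,ds\to\int_0^t\eps(s)\,ds=\int_0^\infty\big(E_{\rm in}+tf-E(t,\cdot)\big)dk.
\]
\item {\bf Crossover:} let $\tau_\nu:=\nu^{\frac{3-x_*}{1+x_*}}$ and $k_\nu:=\nu^{-\frac2{1+x_*}}$. Then $k_\nu^{x_*}E_\nu(T+\tau_\nu s,k_\nu k)$ converges, locally uniformly in $(s,k)\in\R\times(0,\infty)$, to a solution of \eqref{e.leith} with $\nu=1$ and $f=0$. Moreover, for every $s\in\R$,
\[
 \nu^{-\frac{3x_*-5}{1+x_*}}\,\eps_\nu(T+\tau_\nu s)\to e_A(s)\in(0,\infty).
\]
Both limits depend on the data only through $A$.
\end{itemize}
\end{theorem}

Thus viscosity first acts at $k_\nu\approx\nu^{-0.70}$, well below the Kolmogorov wavenumber $\nu^{-3/4}$. Both theorems rest on the following one, which applies to every model in the table.

\begin{theorem}[Focusing with a rate]\label{t.pme}
Fix $m>1$, $N>2$, and $\nu=0$. Let $u\not\equiv0$ solve \eqref{e.pme}, where $0\leq g\in C_c^\infty((0,\infty))$ and $u_{\rm in}\geq0$ is bounded, continuous, and $o(r^{2\ell})$ as $r\to0$. Then there is $T\in(0,\infty)$ such that $u(t,0)>0$ exactly when $t>T$. There are $A,\kappa,C>0$ such that, for $r+|t-T|\leq1/C$,
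\begin{equation}\label{e.main}
 |u(t,r)-G_A(t-T,r)|\leq C\big(r+|t-T|^\beta\big)^{\gamma+\kappa}.
\end{equation}
If $u_{\rm in}$ vanishes near $r=0$, the ratio of the radii of the holes of $u(t,\cdot)$ and $G_A(t-T,\cdot)$ tends to $1$ as $t\uparrow T$.
\end{theorem}

Theorem~\ref{t.leith} is Theorem~\ref{t.pme} in the variables \eqref{e.change}, together with the bounds on $\gamma$ in Lemma~\ref{l.exponent}. Our proof does not give an explicit value of $\kappa$.

\subsection{Connection with Earlier Work on Leith's Model and on Hole Filling}

Grebenev, Nazarenko, Medvedev, Schwab, and Chirkunov \cite{GNMSC} constructed the self-similar solution of Leith's model for $t<T$. They proved that $5/3<x_*<1.95$, and they established convergence as $t\uparrow T$ for compactly supported spectra. For the radial porous medium equation, Angenent and Aronson proved convergence to $G_A$ before \cite{AA1} and after \cite{AA2} focusing, for solutions that start with a hole. Galaktionov and King \cite{GK} treated the analogous blow-up of interfaces in inhomogeneous media. So, for compactly supported and unforced data, the qualitative content of Theorem~\ref{t.pme} is due to these works, at least in integer dimension.

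To our knowledge, no rate of convergence was known, even in that case. Nor was there a result for spectra with unbounded support, such as Gaussian ones, or for the viscous crossover. The classical approach counts intersections with self-similar solutions and follows the free boundary. Under \eqref{e.tail} there need not be a free boundary, and the tail may oscillate at all scales. Our argument uses neither intersection numbers nor the free boundary.

\subsection{Organization of the paper}
Section~\ref{s.shape} constructs $G$ and derives the equation for $\omega$. Section~\ref{s.wp} contains the well-posedness theory, and Section~\ref{s.prelim} gives preliminary bounds near the blow-up time. The main step, the decay of the shape defect, is in Section~\ref{s.decay}. We deduce Theorem~\ref{t.pme} in Section~\ref{s.conv} and Theorem~\ref{t.visc} in Section~\ref{s.visc}.

\subsection{Notation}
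We write
\[
 w:=u^m,\qquad \Phi(t,r):=\int_0^r\rho^{1-N}M(t,\rho)\,d\rho,\qquad n:=N+\gamma,\qquad c_*:=\big(2m(N+2\ell)\big)^{-\ell}.
\]
Note that $\Delta\Phi=u$ and $m\ell=\ell+1$. Unless we say otherwise, the positive constants $c$ and $C$ depend only on $m$, $N$, and the data, and they may change from line to line.

\section{The Shape Defect Function $\omega$}\label{s.shape}

We begin with the properties of $G$ that we need. Let $M_G$ denote its cumulative mass.

\begin{proposition}\label{p.G}
There are $\gamma\in(0,2\ell)$, $\rho_*>0$, and a continuous function $G\geq0$ on $\R\times[0,\infty)$ that satisfies \eqref{e.selfsim}. For $r>0$, it solves $G_t=\Delta G^m$ in distributions and is smooth where it is positive. Moreover:
\begin{enumerate}
\item[(i)] $G(t,r)=0$ if and only if $t\leq0$ and $r\leq\rho_*|t|^\beta$.
\item[(ii)] $G^m$ is H\"older continuous in $t$, uniformly on bounded sets, and $G(-1,r)>c_*r^{2\ell}$ for some $r$.
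\item[(iii)] For $r>0$, $M_G(\cdot,r)$ is nondecreasing with range $[0,\infty)$. Where it is positive, $G=r^{-N}M_G\,Z(M_G/r^n)$. Here $Z:(0,\infty)\to(N,\infty)$ is a smooth decreasing bijection, and $\sigma(\xi):=-\xi Z'(\xi)/Z(\xi)$ satisfies
\begin{equation}\label{e.sigma}
 0<\sigma\leq\sigma_0<1,\qquad |m(1-\sigma)-1|+|\xi\sigma'|\leq C/Z.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l.exponent}
If $m=3/2$ and $N=37/2$, one may take $\gamma\in[0.52,0.58]$.
\end{lemma}

Both are proved in Section~\ref{ss.G}. The proof of Theorem~\ref{t.pme} applies to any pair $(\gamma,G)$ with these properties, so \eqref{e.main} shows a posteriori that the pair is unique.

\subsection{Equation of the shape defect function}
Define
\[
 U_A(r,M):=r^{-N}M\,Z\Big(\frac{M}{Ar^n}\Big),\qquad U_A(r,0):=0,\qquad H_A:=U_A^m,
\]
so that $G_A=U_A(r,M_{G_A})$. We often drop the subscript $A$. With $\sigma$ evaluated at $M/(Ar^n)$,
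\begin{equation}\label{e.H1}
 M\partial_MH=m(1-\sigma)H,\qquad A\partial_AH=m\sigma H.
\end{equation}
Hence $U$ is continuous, $U$ increases in $M$ and in $A$, and $U/M$ decreases in $M$. With $\Lambda:=\sigma_0/(1-\sigma_0)$, we also get
\begin{equation}\label{e.trade}
 U_{\lambda A}(r,M)\leq\lambda^{\sigma_0}U_A(r,M)\leq U_A(r,\lambda^\Lambda M)\qquad\text{for }\lambda\geq1.
\end{equation}
By \eqref{e.sigma}, the ratio $M\partial_M^2H/\partial_MH=m(1-\sigma)-1-\xi\sigma'/(1-\sigma)$ is $O(1/Z)$. By homogeneity, $(r\partial_r+nM\partial_M)\partial_MH=(m\gamma-n)\partial_MH$. Therefore, with $C$ independent of $A$,
\begin{equation}\label{e.H2}
 |r\partial_r\partial_MH|+r^NU|\partial_M^2H|\leq C\,\partial_MH.
\end{equation}

\begin{lemma}\label{l.omega}
Suppose that, in an open set, $u>0$ is smooth, $M_r=r^{N-1}u$, and $M_t=r^{N-1}w_r$. Let $A(t)>0$ and $B(t,r)>-M$ be smooth, and put $b:=r^{1-N}B_r$. Then $\omega:=w-H_{A(t)}(r,M+B)$ satisfies
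\begin{equation}\label{e.omega}
\begin{split}
 \omega_t={}&mu^{m-1}\Big[\Delta\omega+(u+b-U)\Big(2\partial_r(r^{N-1}\partial_MH)+(u+b+U)r^{2N-2}\partial_M^2H\Big)+r^{N-1}b_r\partial_MH\Big]\\
 &-B_t\,\partial_MH-A'\partial_AH,
\end{split}
\end{equation}
where $U$ and the partial derivatives of $H$ are evaluated at $(r,M+B)$.
\end{lemma}

\begin{proof}
The chain rule gives $\Delta[H(r,M+B)]=\Pi(u+b)+r^{N-1}(u_r+b_r)\partial_MH$, where
\[
 \Pi(z):=\partial_r^2H+\tfrac{N-1}r\partial_rH+2z\,\partial_r(r^{N-1}\partial_MH)+z^2r^{2N-2}\partial_M^2H.
\]
Since $w_t=mu^{m-1}\Delta w$ and $M_t=mu^{m-1}r^{N-1}u_r$, the terms with $u_r$ cancel in $\omega_t$. This yields \eqref{e.omega}, with $\Pi(u+b)$ as the middle term of the bracket. Now apply that identity to $G_A$, with $B=0$ and $A$ constant. Then $\omega\equiv0$ and every pair $(r,M)\in(0,\infty)^2$ is attained, so $\Pi(U)\equiv0$. It remains to factor $\Pi(u+b)-\Pi(U)$.
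\end{proof}

\subsection{Properties of the self-similar solution}\label{ss.G}

The construction is a phase plane argument, as in \cite{AG,GNMSC}. We give it in full because we need the monotonicity in \eqref{e.sigma}.

\begin{proof}[Proof of Proposition~\ref{p.G}]
A function with the scaling \eqref{e.selfsim} satisfies $M_t=r^{N-1}w_r$ for $t\neq0$ if its profiles at $t=\pm1$ satisfy
\begin{equation}\label{e.profile}
 t\,r^{N-1}(u^m)_r=\beta(nM-r^Nu),\qquad M_r=r^{N-1}u.
\end{equation}
Let $s:=\log r$, $X:=-t\,mu^{m-1}/(\beta r^2)$, and $Y:=1-nM/(r^Nu)$. Where $u>0$, \eqref{e.profile} is equivalent to
\begin{equation}\label{e.XY}
 X'=(m-1)Y-2X,\qquad Y'=\frac{Y(1-Y)}X-NY-\gamma,
\end{equation}
with $'=d/ds$. Put $y:=Y/X$, which equals $ru_r/u$, and $\varrho:=-Y'/Y$. Then
\begin{equation}\label{e.y}
 \varrho=y+N-\frac{y-\gamma}Y,\qquad y'=y\big(2-(m-1)y-\varrho\big)=\frac{y-\gamma}X-y(my+N-2),
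\end{equation}
and
\begin{equation}\label{e.Ypp}
 Y''=(1-Y)\,y\,\big(2-(m-1)y\big)\qquad\text{wherever }Y'=0.
\end{equation}

\step{1}{Shooting for $t=-1$.}
Consider \eqref{e.XY} with $\gamma\in[0,2\ell]$. After the vector field is multiplied by $X$, the point $(0,1)$ is a saddle with eigenvalues $m-1$ and $-1$. Its unstable manifold is an analytic graph $Y=1-nX/m+O(X^2)$ that depends smoothly on $\gamma$. Along it, $X'=m-1+O(X)$. We thus obtain a solution for $s>0$ that is analytic at $s=0$, with $(X,Y)(0)=(0,1)$, $y(0^+)=\infty$, and $\varrho(0)=n(m-1)/m$.

Follow this solution as long as $y>\gamma$ and $\varrho>0$. If these hold forever, then $Y$ decreases to a limit $Y_\infty$, and $X\to(m-1)Y_\infty/2$. So exactly one of the following occurs:
\begin{enumerate}
\item[(a)] $y$ reaches $\gamma$ at a finite $s$, where $\varrho=n$;
\item[(b)] $\varrho$ reaches $0$ at a finite $s$, where $y>\gamma$;
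\item[(c)] the solution converges to an equilibrium with $X>0$, where $y=2\ell$ and $Y=\frac{2\ell-\gamma}{2\ell+N}$;
\item[(d)] the solution converges to $(0,0)$.
\end{enumerate}
When $\gamma=0$, (a) fails because the line $Y=0$ is invariant, and (d) fails because $\varrho>0$ means $NX>1-Y$. When $\gamma=2\ell$, (b) fails by \eqref{e.Ypp}, there is no equilibrium as in (c), and (d) fails because $X$ increases. Thus (a) holds for $\gamma=2\ell$ but not for $\gamma=0$.

The crossings in (a) and (b) are transversal, by \eqref{e.y} and \eqref{e.Ypp}, so these cases are open in $\gamma$. In case (c), the Jacobian at the equilibrium has determinant $2N+4\ell>0$. Its eigenvalues are real since $Y$ is monotone, and they are then negative since the solution converges. Hence, for nearby values of $\gamma$, we have $y>\gamma$ for all $s$, and (a) fails. Consequently, (d) holds at every boundary point of the set $\{\gamma:\text{(a) holds}\}$ in $[0,2\ell]$. We fix such a $\gamma$, which lies in $(0,2\ell)$.

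Since $X\to0$, the function $y$ crosses the value $2\ell$. By \eqref{e.y} it does so only once, and afterwards $\gamma<y<2\ell$. At the crossing, $\varrho>0$ gives $Y>(2\ell-\gamma)/(2\ell+N)$. As $\beta(2\ell-\gamma)=\ell$, this says that $u>c_*r^{2\ell}$. We extend $u$ by zero to $r\leq1$. Then $u^m\in C^1$, and \eqref{e.profile} holds for all $r$.

\step{2}{The profile for $t=1$.}
With $u(0)=1$, equation \eqref{e.profile} reads
\[
 (u^m)_r=\beta r\Big(n\int_0^1u(r\rho)\rho^{N-1}d\rho-u(r)\Big).
\]
A contraction argument gives a smooth solution near $r=0$, with $u_r\sim\beta\gamma r/(mN)$. Now $X<0$, so \eqref{e.y} keeps $y$ in $(0,\gamma)$. The solution is therefore global, and $X\to0$. As $r\to0$, we have $Y\to-\gamma/N$ and $y,y',Y'\to0$. Since $u$ increases, $Y>-\gamma/N$. By \eqref{e.Ypp}, every critical point of $Y$ is a strict minimum. These two facts force $Y'>0$, that is, $\varrho>0$.

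\step{3}{Gluing.}
For both profiles, as $s\to\infty$, $y$ is bounded, $X\to0$, and $y'=(y-\gamma)/X+O(1)$. It follows that $y\to\gamma$, and then that $X$ decays exponentially. An integration by parts shows that $\int^\infty(y-\gamma)\,ds=\int^\infty X(y'+O(1))\,ds$ converges. Hence $u/r^\gamma$ has a positive limit. We normalize this limit to $1$ for each profile by the symmetry $u\mapsto\lambda^{-2\ell}u(t,\lambda r)$.

Then \eqref{e.selfsim} defines a continuous function $G$, and $G_r$ is continuous across $\{t=0,\,r>0\}$. So $G$ is a weak solution, and it is smooth where $r>0$ and $G>0$ by parabolic regularity \cite{LSU}. The derivative $\partial_tG^m=m\beta G^m(\gamma-y)/t$ is nonnegative and is bounded on $\{|t|+r^{1/\beta}=1\}$. By scaling, $\partial_tG^m\leq C(|t|+r^{1/\beta})^{m\beta\gamma-1}$. This proves (i) and (ii).

\step{4}{The function $Z$.}
Where $G(t,1)>0$, the function $M_G(t,1)$ has the positive time derivative $(G^m)_r$, and it takes every value in $(0,\infty)$. Define $Z$ by $Z(M_G(t,1))=G(t,1)/M_G(t,1)$. The formula in (iii) follows by scaling. Along either profile, $Z=n/(1-Y)$, and $\xi=M/r^n$ satisfies $\xi'/\xi=ZY$. Hence
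\[
 \sigma=\frac\varrho n>0,\qquad 1-\sigma=\frac{(y-\gamma)(1-Y)}{nY}>0,\qquad \xi\frac{d\sigma}{d\xi}=\frac{\varrho'}{nZY}.
\]
At $t=0$, a direct computation from $G=r^\gamma$ gives $\sigma=1/(\beta n)\in(0,1)$.

The limit $\xi\to0$ corresponds to $s\to0$ in Step (1). There $1/Z$ is comparable to $s$, $\varrho'$ is bounded, and $\sigma=(m-1)/m+O(s)$. The limit $\xi\to\infty$ corresponds to $r\to0$ in Step (2). There $Z\to N$ and $\varrho,\varrho'\to0$. This proves \eqref{e.sigma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.exponent}]
By Step (1), it suffices to show that (a) holds for $\gamma=0.58$ and fails for $\gamma=0.52$. Put $\zeta:=y-\gamma$, and let $\varphi$ be a smooth function of $\zeta$. At a point where $\zeta>0$ and $\varrho=\varphi(\zeta)$, \eqref{e.y} gives
\[
 \zeta\,\frac{d}{ds}\big(\varrho-\varphi(\zeta)\big)=J(\zeta):=y\Big(\frac y2-2+\varphi\Big)\big(n-\varphi+\zeta\varphi_\zeta\big)-\zeta\varphi\,(\zeta+n-\varphi).
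\]

For $\gamma=0.58$, take $\varphi=(6\zeta+2.6)/(\zeta+1.5)$. Then, exactly,
\[
 (\zeta+1.5)^3J=0.54\zeta^5-3.3436\zeta^4+6.433456\zeta^3+3.546152\zeta^2+15.036958\zeta+0.792309.
\]
This exceeds $\zeta^3(0.54\zeta^2-3.35\zeta+6.4)$, which is positive. Initially $\varrho=n/3=6.36>\varphi(\infty)$. So $\varrho>\varphi\geq26/15$ as long as $\zeta>0$. Then $y'/y\leq1.71-26/15<0$, and (a) holds.

For $\gamma=0.52$, take $\varphi=(6.5\zeta+3)/(\zeta+1.8)$. Then, exactly,
\[
 (\zeta+1.8)^3J=-0.24\zeta^5-2.4256\zeta^4+14.204864\zeta^3-28.8844704\zeta^2-14.90332032\zeta-3.859270272.
\]
This is less than $-\zeta^2(2.4\zeta^2-14.3\zeta+28)$, which is negative. Initially $\varrho=6.34<\varphi(\infty)$. So $\varrho<\varphi<6.5$ as long as $\zeta>0$. Thus $\varrho$ cannot reach $n$, and (a) fails.
\end{proof}

\section{Well-Posedness and Comparison Principle}\label{s.wp}

A \emph{solution} of \eqref{e.pme} is a continuous function $u\geq0$ on $[0,\infty)\times(0,\infty)$ that is bounded on bounded time intervals, is smooth where $t>0$ and $u>0$, and satisfies \eqref{e.pme} in distributions. A solution of \eqref{e.leith} is the image of one under \eqref{e.change}. No condition other than boundedness is imposed at $r=0$. The facts in this section are classical when $N$ is an integer and $\nu=0$; see \cite{Vazquez}.

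\begin{proposition}\label{p.wp}
Let $\nu\geq0$ and $0\leq g\in C_c^\infty((0,\infty))$, and let $u_{\rm in}\geq0$ be bounded and continuous. There is a unique solution $u$. It is nondecreasing in $u_{\rm in}$ and $g$, and nonincreasing in $\nu$. Its interior modulus of continuity depends only on local bounds for $u$, $g$, and $\nu$. If $\nu=0$, then
\begin{equation}\label{e.BC}
 t\mapsto t^\ell u(t,r)\quad\text{is nondecreasing.}
\end{equation}
\end{proposition}

\begin{proof}
Solve \eqref{e.pme} on $(1/j,j)$ with Neumann conditions and smooth positive data that approximate $u_{\rm in}$. These solutions are classical \cite{LSU} and are bounded by $\|u_{\rm in}\|_\infty+1+t\|g\|_\infty$. By DiBenedetto's theorem \cite{DB}, uniformly bounded solutions of such an equation are locally equicontinuous, up to $t=0$ if their data are. A subsequence therefore converges to a solution with the stated modulus of continuity.

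Next, let $u_1$ and $u_2$ be solutions, and write $F_i:=g_i-\nu_ir^{-6}u_i$. We claim that, in distributions,
\begin{equation}\label{e.kato}
 \partial_t(u_1-u_2)_+\leq\Delta(u_1^m-u_2^m)_++(F_1-F_2)\one_{\{u_1>u_2\}}.
\end{equation}
The functions $u_{i,\delta}:=\max\{u_i,\delta\}$ are locally Lipschitz. By Kato's inequality,
\[
 \partial_tu_{i,\delta}-\Delta u_{i,\delta}^m=F_i\one_{\{u_i>\delta\}}-\pi_{i,\delta}
\]
for some measures $\pi_{i,\delta}\geq0$. As $\delta\to0$, these measures converge in distributions to $-g_i\one_{\{u_i=0\}}\leq0$. So this limit is zero, and their local masses tend to zero. Applying Kato's inequality to $u_{1,\delta}^m-u_{2,\delta}^m$ and letting $\delta\to0$ gives \eqref{e.kato}.

We integrate \eqref{e.kato} against $(1+r^2)^{-N}r^{N-1}dr$. A cutoff at $r=\delta$ costs $O(\delta^{N-2})$, so there is no contribution from the origin. Gr\"onwall's inequality then gives the ordering and uniqueness. Finally, \eqref{e.BC} is the estimate of B\'enilan and Crandall \cite{BC}: for $\lambda>1$, the function $\lambda^\ell u(\lambda t,r)$ is a solution with larger data and larger forcing.
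\end{proof}

\begin{lemma}\label{l.mp}
Let $D$ be bounded and continuous on $[t_1,t_2]\times(0,R]$, with $D\leq0$ for $t=t_1$ and for $r=R$. Suppose that $D_t\leq a\Delta D+\lambda D$ holds classically wherever $D>0$, for some function $a\geq0$ and constant $\lambda\geq0$. Then $D\leq0$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $\delta e^{(\lambda+1)t}r^{2-N}$ is annihilated by $\Delta$ and is infinite at $r=0$. At a first point of contact of $D$ with it, the differential inequality would fail.
\end{proof}

Suppose that $g=0$ on $(0,R]$. Let $V$ be a smooth supersolution of \eqref{e.pme} such that $V$, $1/V$, and $\Delta V^m$ are bounded. Then Lemma~\ref{l.mp} applies to $D=w-V^m$, so $V$ may be used as an upper barrier. For $L,r_0\geq0$, the function $P:=L+(r-r_0)_+^2$ satisfies
\begin{equation}\label{e.P}
 \Delta P^{m\ell}\leq2m\ell(N+2\ell)P^\ell,
\end{equation}
because $P_{rr}\leq2$, $P_r\leq2r$, and $P_r^2\leq4P$. These inequalities survive if we increase $L$ and mollify near $r_0>0$. Hence
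\begin{equation}\label{e.V}
 V=c_*\Big(\frac{L+(r-r_0)_+^2}{t_*-t}\Big)^\ell
\end{equation}
is an admissible upper barrier for $t<t_*$.

\begin{lemma}\label{l.Phi}
Let $\nu=0$ and $g=0$ on $(0,R)$. For $t>0$, the function $r^{N-1}\partial_r(w+\ell\Phi/t)$ is nonnegative and nondecreasing on $(0,R)$. In particular, $u(t,0):=\lim_{r\to0}u(t,r)$ exists. For $t<t'$ and $r<R$,
\begin{equation}\label{e.Phi}
 \Phi(t',r)-\Phi(t,r)=\int_t^{t'}\big(w(s,r)-w(s,0)\big)ds,
\end{equation}
and hence $M_t=r^{N-1}w_r$.
\end{lemma}

\begin{proof}
Let $\Psi:=\int_t^{t'}w\,ds$. The function $\Psi-\Phi(t')+\Phi(t)$ is bounded and is annihilated by $\Delta$, so it is constant. Therefore
\[
 r^{N-1}\partial_r\Big(\frac\Psi{t'-t}+\frac{\ell\Phi(t)}t\Big)=\int_0^r\Big(\frac{u(t')-u(t)}{t'-t}+\frac{\ell u(t)}t\Big)\rho^{N-1}d\rho.
\]
The integrand is nonnegative by \eqref{e.BC}. So the function in parentheses on the left is a nondecreasing convex function of $-r^{2-N}$. This property survives as $t'\downarrow t$. Letting $r\to0$ identifies the constant and gives \eqref{e.Phi}.
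\end{proof}

\section{Preliminary Bounds Near the Blow-Up Time}\label{s.prelim}

In Sections \ref{s.prelim}--\ref{s.conv}, we take $\nu=0$ and $u\not\equiv0$. After replacing $u$ by $\lambda^{-2\ell}u(t,\lambda r)$, we may assume that $g=0$ on $(0,9)$. Let $T$ be the supremum of the times $t>0$ with $u(t,0)=0$, and let $T=0$ if there are none. By \eqref{e.BC}, $u(t,0)=0$ for $0<t<T$.

\begin{lemma}\label{l.typeI}
We have $T<\infty$. For $0<t<T$ and $r\leq2$,
\[
 u(t,r)\leq C\Big(\frac{r^2}{\min\{t,T-t\}}\Big)^\ell,\qquad C=C(m,N).
\]
No assumption on the behavior of $u_{\rm in}$ at $r=0$ is needed.
\end{lemma}

We prove this at the end of the section. It suggests the normalized quantities
\[
 Q:=\Big(\frac{r^2}{T-t}\Big)^\ell,\qquad v:=\frac uQ,\qquad \mu:=\frac M{r^NQ}.
\]
We also use $S(t,R):=\sup_{r\leq R}u(t,r)$. Since $\Phi\leq R^2S/(2N)$, Lemma~\ref{l.Phi} gives
\begin{equation}\label{e.S}
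 S^m\leq w(t,R)+\frac{\ell R^2S}{2Nt},\qquad\text{and so}\qquad S\leq2u(t,R)+C\Big(\frac{R^2}t\Big)^\ell.
\end{equation}

\begin{proposition}\label{p.prelim}
Suppose that $u_{\rm in}=o(r^{2\ell})$. Then $T>0$, and $v,\mu\to0$ as $r\to0$, locally uniformly in $t\in[0,T)$. There are $t_0\in[T/2,T)$ and $K,c_0>0$ such that, for $t\in[t_0,T)$ and $r\in(0,1]$:
\begin{enumerate}
\item[(i)] $v+\mu\leq C$, $\;|w_r|\leq CQ^m/r$, and $v^{m+1}\leq C\mu$;
\item[(ii)] if $\mu\geq K(T-t)^\ell$, then $v\geq(N+c_0)\mu$;
\item[(iii)] $\max_{r\leq1}\mu(t,r)\geq c_0$, while $v(t,1)+\mu(t,1)<K(T-t)^\ell$.
\end{enumerate}
\end{proposition}

For a function that is constant in $r$, we have $v=N\mu$. Thus (ii) says that, outside its tail, the solution is uniformly far from flat until time $T$.

\begin{proof}
\step{1}{The tail.}
Comparison on $(0,1]$ with \eqref{e.V}, for $L=r_0=0$ and $t_*$ small, gives $u\leq Cr^{2\ell}$ for a short time. So $T>0$. Fix $t_2<T$. With Lemma~\ref{l.typeI}, we find that $a:=mu^{m-1}\leq Cr^2$ on $[0,t_2]\times(0,1]$. Also, $w_t=a\Delta w$ where $w>0$. For every $\delta>0$, Lemma~\ref{l.mp} now gives
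\[
 w\leq e^{\lambda t}\big(\delta r^{2m\ell}+C_\delta r^{2m\ell+1}\big),
\]
with $\lambda$ independent of $\delta$. Hence $v$ and $\mu$ tend to $0$ as claimed.

\step{2}{Proof of (i).}
The first bound is Lemma~\ref{l.typeI}. That lemma also shows that $W:=w+\ell\Phi/t\leq CQ^m$ for $r\leq2$. By Lemma~\ref{l.Phi}, $0\leq W_r(r)\leq2^{N-1}W(2r)/r$, and the bound on $w_r$ follows. Consequently, $w\geq w(t,r)/2$ on $[r-crv^m,r]$, which gives $\mu\geq cv^{m+1}$.

\step{3}{Proof of (ii).}
Suppose that $\mu(t,R)\geq K(T-t)^\ell$. Then $S=S(t,R)\geq NKR^{2\ell}$. Consider the solution
\[
 \tilde u(s,r):=S^{-1}u(R^2S^{1-m}s,Rr).
\]
The time $t$ corresponds to some $s_1\geq cK^{m-1}$. The bound of Lemma~\ref{l.typeI} is invariant under this scaling. So there is $L=L(m,N)$ such that, for $K$ large, $\tilde u^m\leq1/2$ on $(0,1]$ at the time $s_0:=s_1-L$. By \eqref{e.BC}, $\tilde u^m\leq1+\delta$ on $[s_0,s_1]\times(0,1]$, with $\delta=O(1/s_1)$.

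The function $\psi:=(1-r^2)^2$ satisfies $-\Delta\psi=(4N+8)(1-r^2)-8\leq\frac12(N+2)^2\psi$. Hence
\[
 V^m:=1+\delta-\tfrac12e^{-\lambda(s-s_0)}\psi
\]
defines a supersolution for some $\lambda=\lambda(m,N)$. Comparison gives $\tilde u^m(s_1,r)\leq1+\delta-c\psi(r)$. For $K$ large, the cumulative mass therefore satisfies $N\tilde M(s_1,1)\leq1-c$. On the other hand, \eqref{e.S} gives $\tilde u(s_1,1)\geq1-O(1/s_1)$. This proves (ii).

\step{4}{Proof of (iii).}
Suppose that $v(t,\cdot)\leq2^{-\ell}c_*$ on $(0,1]$. Then, at time $t$, $u$ lies below \eqref{e.V} with $L=r_0=0$ and $t_*=2T-t$. If $t$ is close to $T$, this barrier also exceeds $u$ at $r=1$. So $u(\cdot,0)=0$ up to the time $t_*>T$, a contradiction. By (i), $\max\mu\geq c_0$, after decreasing $c_0$. The bound at $r=1$ holds for $K$ large because $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.typeI}]
For $R\leq8$, let $\phi(t):=R^{-2-2\ell}\Phi(t,R)$. For $t<T$, \eqref{e.Phi} and \eqref{e.S} give
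\[
 \phi'=\big(R^{-2\ell}u(t,R)\big)^m\geq(N\phi-Ct^{-\ell})_+^m.
\]
If $\phi(t)\geq Ct^{-\ell}$, then $\phi'\geq\phi^m$ on $[t,T)$. Since $\phi$ stays finite, this forces $T-t\leq\ell\phi(t)^{1-m}$. In all cases, $\phi\leq C\min\{t,T-t\}^{-\ell}$. For $r\leq2$, \eqref{e.S} also gives
\[
 u(t,r)\leq2\inf_{[r,2r]}u(t,\cdot)+C(r^2/t)^\ell\leq Cr^{-2}\Phi(t,4r)+C(r^2/t)^\ell,
\]
which proves the bound.

Suppose that $T=\infty$ and $g=0$. Then every $R$ is allowed, and $\phi$ is nondecreasing and tends to $0$. So $u\equiv0$, a contradiction. If $g\neq0$, then $u(1,\cdot)\not\equiv0$ by \eqref{e.BC}. For $t\geq1$, $u$ lies above the unforced solution that starts from $u(1,\cdot)$, so again $T<\infty$.
\end{proof}

\section{Decay of the Shape Defect Function}\label{s.decay}

We now work under the assumptions of Theorem~\ref{t.pme}. We say that $\cP(t;A_-,A_+,\eta)$ holds if, at time $t$,
\begin{equation}\label{e.cP}
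 U_{A_-}\big(r,(M-\eta r^NQ)_+\big)\leq u\leq U_{A_+}\big(r,M+\eta r^NQ\big)\qquad\text{for all }r\in(0,1].
\end{equation}
The property is preserved if we decrease $A_-$ or increase $A_+$ or $\eta$. The parameter $\eta$ absorbs the tail of $u$. Our goal is the following.

\begin{proposition}\label{p.decay}
There are $A,\kappa,C>0$ such that $\cP(t;A,A,C(T-t)^\kappa)$ holds for all $t<T$ close to $T$.
\end{proposition}

We use two lemmas, whose proofs are postponed. The first says that $\eta$ decays, at a cost in $A_\pm$ that is proportional to its initial size.

\begin{lemma}\label{l.prop}
There are $\eta_*,\Gamma>0$, independent of $A_\pm$, with the following property. Suppose that $t_1\in[t_0,T)$, that $K(T-t_1)^\ell\leq\eta_1\leq\eta_*$, and that $\cP(t_1;A_-,A_+,\eta_1)$ holds. Then, for $t\in[t_1,T)$,
\[
 \cP\big(t;A_-e^{-\Gamma\eta_1},A_+e^{\Gamma\eta_1},\eta(t)\big)\quad\text{holds, where }\eta(t):=\eta_1\Big(\frac{T-t}{T-t_1}\Big)^{\ell/2}.
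\]
\end{lemma}

\begin{lemma}\label{l.loc}
There are $0<A_1<A_2$ such that $\cP(t;A_1,A_2,C(T-t)^{\ell/2})$ holds for $t$ close to $T$. For each $\vartheta\in(0,c_0]$, there is $L\geq1$ such that, for $t$ close to $T$,
\[
 \Sigma_\vartheta(t):=\{r\in(0,1]:\mu(t,r)\geq\vartheta\}
\]
is a nonempty compact subset of $[L^{-1}(T-t)^\beta,L(T-t)^\beta]$.
\end{lemma}

Here and below, we use the rescaling
\begin{equation}\label{e.rescale}
 u^\tau(t,r):=\tau^{-\beta\gamma}u(T+\tau t,\tau^\beta r).
\end{equation}
It moves the blow-up time to $0$ and the interval $(0,1]$ to $(0,\tau^{-\beta}]$. It preserves the equation there, the functions $v$ and $\mu$, and the inequalities \eqref{e.cP}.

\begin{proof}[Proof of Proposition~\ref{p.decay}]
Let $I_0:=[\log A_1,\log A_2]$, and let $d_0$ be its length. For an interval $I$, let $2I$ be the concentric interval of twice the length. Put $C_0:=(1+\Lambda)e^\Lambda$, and fix $\vartheta\in(0,c_0]$ such that
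\begin{equation}\label{e.theta}
 12C_0\Gamma\vartheta\leq1,\qquad 2C_0\vartheta\leq\eta_*.
\end{equation}
A small constant $\vartheta'\leq\eta_*/d_0$ is chosen below.

Suppose that $\cP(t_j;A_-,A_+,\eta)$ holds at a time $t_j$ close to $T$. Suppose also that $I_j:=[\log A_-,\log A_+]$ has length $d\leq d_0$, that $2I_j\subset2I_0$, and that $\eta=\vartheta'd\geq K(T-t_j)^\ell$. We show that the same holds at a later time, with $d$ reduced by a fixed factor. The constants in Steps (1) and (2) may depend on $\vartheta$ and $I_0$, but not on $j$, $d$, or $\vartheta'$. We rescale by \eqref{e.rescale} so that $t_j$ becomes $-2$.

\step{1}{A gain where $\mu\geq\vartheta$.}
By Lemma~\ref{l.prop}, $\cP(t;\hat A_-,\hat A_+,\eta)$ holds for $t\in[-2,-1]$, with $\hat A_\pm:=A_\pm e^{\pm\Gamma\eta}$. Let $r_1\in[L^{-1},L]$ be the smallest point of $\Sigma_\vartheta(-1)$. By Proposition~\ref{p.prelim}(i), $M$ is Lipschitz on $[-2,-1]\times(0,2L]$. It is also nondecreasing in $r$. So there is $h>0$ such that $M\geq c$ on the rectangle
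\[
 \mathcal R:=[-1-h,-1]\times[r_1-h,2L].
\]
By Proposition~\ref{p.prelim}(i) and (ii), $c\leq u\leq C$ on $\mathcal R$. Define
\[
 \omega_+:=H_{\hat A_+}(r,M)-w,\qquad \omega_-:=w-H_{\hat A_-}(r,M).
\]
On $\mathcal R$, we have $\omega_\pm\geq-C\eta$ by \eqref{e.cP}, and $\omega_++\omega_-\geq cd$ by \eqref{e.H1}. By Lemma~\ref{l.omega} with $B=0$, each of $\omega_\pm$ solves a linear, uniformly parabolic equation with bounded coefficients. So the nonnegative functions $\omega_\pm+C\eta$ solve such equations with right hand sides of size $O(\eta)$. The Harnack inequality of Krylov and Safonov \cite{KS,Lieberman} gives
\[
 \omega_\pm(-1-h/2,r_1)\leq C\Big(\min_{[r_1,L]}\omega_\pm(-1,\cdot)+C\eta\Big).
\]
If $\vartheta'$ is small, one of $\omega_\pm(-1,\cdot)$ is therefore at least $cd$ on all of $\Sigma_\vartheta(-1)$. Let $\delta:=c_1d$, where $c_1\leq\min\{1,1/d_0\}$ is small. By \eqref{e.H1}, one of the inequalities
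\begin{equation}\label{e.gain}
 u\leq U_{\hat A_+e^{-\delta}}(r,M),\qquad u\geq U_{\hat A_-e^{\delta}}(r,M)
\end{equation}
holds at $t=-1$ on all of $\Sigma_\vartheta(-1)$. We also require that $\vartheta'\leq\vartheta c_1$, so that $\eta\leq\vartheta\delta$.

\step{2}{The cost where $\mu<\vartheta$.}
Outside $\Sigma_\vartheta(-1)$, we use \eqref{e.trade} to write
\[
 U_{\hat A_-e^\delta}\big(r,e^{-\Lambda\delta}(\mu-\eta)_+r^NQ\big)\leq u\leq U_{\hat A_+e^{-\delta}}\big(r,e^{\Lambda\delta}(\mu+\eta)r^NQ\big).
\]
There, $e^{\pm\Lambda\delta}(\mu\pm\eta)$ differs from $\mu$ by at most $C_0(\vartheta\delta+\eta)\leq\eta':=2C_0\vartheta\delta$. Together with \eqref{e.gain}, this gives
\[
 \cP(-1;\hat A_-,\hat A_+e^{-\delta},\eta')\qquad\text{or}\qquad\cP(-1;\hat A_-e^\delta,\hat A_+,\eta').
\]

\step{3}{Iteration.}
By \eqref{e.theta}, we have $\eta\leq\eta'\leq\eta_*$ and $\Gamma(\eta+\eta')\leq\delta/4$. So Lemma~\ref{l.prop} gives, for $t\in[-1,0)$,
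\[
 \cP\big(t;A_-e^{-\delta/4},A_+e^{-3\delta/4},\eta'|t|^{\ell/2}\big)\qquad\text{or}\qquad\cP\big(t;A_-e^{3\delta/4},A_+e^{\delta/4},\eta'|t|^{\ell/2}\big).
\]
The new interval $I_{j+1}$ has length $d':=d-\delta/2=(1-c_1/2)d$. Its center has moved by $\delta/2$, so $2I_{j+1}\subset2I_j$. Fix $q\in(0,1/2)$ so small that $\eta'(2q)^{\ell/2}\leq\vartheta'd'$ and $q^\ell\leq1-c_1/2$. This choice is independent of $d$. In the original variables, all of our hypotheses then hold again at the time $t_{j+1}$ given by $T-t_{j+1}=q(T-t_j)$.

By Lemma~\ref{l.loc}, the iteration can be started from $I_0$ at any time close enough to $T$. The intervals $I_j$ shrink geometrically to a point $\log A$. Using Lemma~\ref{l.prop} between the times $t_j$, we obtain $\cP(t;Ae^{-\delta},Ae^\delta,\delta)$ with $\delta=C(T-t)^\kappa$ for some $\kappa>0$. Since $\mu\leq C$, one more use of \eqref{e.trade} gives $\cP(t;A,A,C\delta)$.
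\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l.prop}]
We may increase $\eta_1$ slightly and pass to the limit at the end. Note that $\eta(t)\geq K(T-t)^\ell$. We treat both signs at once, with
\[
 B:=\eta(t)r^NQ,\qquad A(t):=A_\pm e^{\pm\Gamma(\eta_1-\eta(t))},\qquad \omega:=w-H_{A(t)}(r,M\pm B).
\]
For the lower sign, $\omega$ is considered only on $\{\mu\geq\eta\}$. We have $\pm\omega<0$ at $t=t_1$, and it suffices to show that this persists.

\step{1}{Location of a first contact.}
For the upper sign, $U\geq N\eta Q$, so $\omega\geq0$ forces $v\geq N\eta$. For the lower sign, Proposition~\ref{p.prelim}(ii) gives $v\geq N\eta$ on $\{\mu\geq\eta\}$. In particular, $\omega=w>0$ where $\mu=\eta$. For $t_2<T$, the set $\{v\geq N\eta\}$ is a compact subset of $[t_1,t_2]\times(0,1)$, by Proposition~\ref{p.prelim}. So, if the claim fails, there is a first point of contact, and at that point
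\[
 u=U\geq N\eta Q,\qquad M\pm B>0,\qquad \pm\omega_t\geq0,\qquad\pm\Delta\omega\leq0.
\]
The solution is smooth near this point.

\step{2}{The contradiction.}
We have $b=r^{1-N}B_r=(N+2\ell)\eta Q\leq CU$ and $b_r=2\ell b/r$. Apply \eqref{e.omega} with $\pm B$ in place of $B$. By \eqref{e.H2}, the last two terms of the bracket are bounded by $Cr^{-2}B\,\partial_MH$. Also,
\[
 \frac{u^{m-1}}{r^2}=\frac{v^{m-1}}{T-t},\qquad B_t=\frac{\ell B}{2(T-t)},\qquad \pm\frac{A'}A=\frac{\ell\,\Gamma\eta}{2(T-t)}.
\]
With \eqref{e.H1}, we obtain
\begin{equation}\label{e.contact}
 0\leq\pm(T-t)\omega_t\leq\Big(C_1v^{m-1}-\frac\ell2\Big)B\,\partial_MH-\frac\ell2\,\Gamma\eta\,m\sigma H.
\end{equation}
This is impossible if $C_1v^{m-1}\leq\ell/2$.

Otherwise $v\geq c$, and so $\mu\geq c$ by Proposition~\ref{p.prelim}(i). If $\eta_*$ is small, Proposition~\ref{p.prelim}(ii) applies and gives
\[
 Z=\frac v{\mu\pm\eta}\in\Big[N+\frac{c_0}2,\,C\Big].
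\]
The argument of $Z$ then lies in a fixed compact subset of $(0,\infty)$, so $\sigma\geq c$. Moreover, $B\,\partial_MH\leq mH\eta/(\mu\pm\eta)\leq C\eta H$. This contradicts \eqref{e.contact} if $\Gamma$ is large. None of the constants depends on $A_\pm$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.loc}]
Fix $t_1\geq t_0$ with $K(T-t_1)^\ell\leq\eta_*$. We claim that $\cP(t_1;A_-,A_+,\eta_*)$ holds for $A_-$ small and $A_+$ large. The upper bound is automatic outside the compact set $\{v\geq N\eta_*\}$. On that set, it holds for large $A_+$ because $Z(0^+)=\infty$. The lower bound is automatic outside the compact set $\{\mu\geq\eta_*\}$. On that set, $r^Nu\geq(N+c_0)M$, so it holds for small $A_-$ because $Z(\infty)=N$. Lemma~\ref{l.prop} now gives the first assertion.

The set $\Sigma_\vartheta(t)$ is compact and nonempty by Proposition~\ref{p.prelim}. Let $r\in\Sigma_\vartheta(t)$, and put $\eta:=C(T-t)^{\ell/2}$ and $B:=\eta r^NQ$. For $t$ close to $T$,
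\[
 Z\Big(\frac{M+B}{A_2r^n}\Big)\geq\frac v{\mu+\eta}\geq N+\frac{c_0}2,\qquad Z\Big(\frac{M-B}{A_1r^n}\Big)\leq\frac v{\mu-\eta}\leq\frac C\vartheta.
\]
Hence $M/r^n=\mu\,(r^{1/\beta}/(T-t))^\ell$ lies between positive constants that depend on $\vartheta$. Since $\vartheta\leq\mu\leq C$, the lemma follows.
\end{proof}

\section{Convergence to the Self-Similar Solution}\label{s.conv}

\subsection{The rate of convergence}
Proposition~\ref{p.decay} says that $M(t,\cdot)$ almost solves a first order equation whose solutions are the masses of the time translates of $G_A$. We integrate this equation, carry the estimate past the blow-up time, and then identify the translate.

\begin{proof}[Proof of \eqref{e.main}]
Let $\tau$ be small, and write $u$ for the function $u^\tau$ of \eqref{e.rescale}. Put $R:=\tau^{-\beta}$ and $\delta:=C\tau^\kappa$, and let $L$ be given by Lemma~\ref{l.loc} with $\vartheta=c_0$. All constants below are independent of $\tau$.

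\step{1}{Closeness at $t=-1$.}
With $B:=\delta r^{N+2\ell}$, we have $U_A(r,(M-B)_+)\leq u\leq U_A(r,M+B)$ on $(0,R]$. Take $r_1\in\Sigma_{c_0}(-1)$, so that $r_1$ and $M(-1,r_1)$ are comparable to $1$. There is $\theta$, with $|\theta|\leq C$, such that the mass $\bar M$ of $\bar G(t,r):=G_A(t+\theta,r)$ equals $M$ at $(-1,r_1)$.

Let $F:=(M-\bar M)(-1,\cdot)$, so that $F_r=r^{N-1}(u-U_A(r,\bar M))$. Then $F_r\geq0$ where $F\geq B$, and $F_r\leq0$ where $F\leq-B$. Since $F(r_1)=0$, it follows that $|F|\leq B(r_1)$ on $(0,r_1]$. For $r\geq r_1$, the monotonicity of $U$ and of $U/M$ gives
\[
 |F_r|\leq\frac1r\,Z\Big(\frac{\bar M}{Ar^n}\Big)\big(|F|+B\big)\leq\frac Cr\big(|F|+B\big).
\]
Here we used that $\bar M/r^n$ is monotone in $r$, by \eqref{e.selfsim}, and tends to $A/n$. Gr\"onwall's inequality gives $|F|\leq C\delta(1+r^2)^j$ for some fixed $j$. Also, $|F|\leq Cr^N$ for $r\leq1$. Writing $\bar\Phi:=\int_0^r\rho^{1-N}\bar M\,d\rho$, we conclude that
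\begin{equation}\label{e.init}
 |\Phi-\bar\Phi|(-1,r)\leq C\delta^{2/N}(1+r^2)^j\qquad\text{on }(0,R].
\end{equation}

\step{2}{Passing the blow-up time.}
Apply Lemma~\ref{l.loc} with a small fixed $\vartheta$, together with Proposition~\ref{p.prelim}(i). This gives $v(-1,r)\leq3^{-\ell}c_*$ for $C\leq r\leq R$. So $u(-1,\cdot)$ lies below a barrier \eqref{e.V} with $r_0=0$ and $t_*=2$ that is independent of $\tau$. At $r=R$, we have $u\leq CR^\gamma$, which is also below this barrier. Hence $u\leq C(1+r^2)^\ell$ on $[-1,1]\times(0,R]$. The same bound holds for $\bar G$.

Define
\[
 D(t,r):=(\Phi-\bar\Phi)(-1,r)+\int_{-1}^t(w-\bar G^m)(s,r)\,ds.
\]
Then $\Delta D=u-\bar G$ and $D_t=w-\bar G^m$ hold classically. Thus $D_t=a\Delta D$, with $0\leq a\leq C(1+r^2)$. At $r=R$, we have $|D|\leq CR^{2m\ell}$, which is at most $C\delta^{2/N}R^{2j}$ after increasing $j$. By \eqref{e.init} and Lemma~\ref{l.mp}, applied to $\pm D-C\delta^{2/N}e^{\lambda(t+1)}(1+r^2)^j$ with $\lambda$ large,
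\[
 |D|\leq C\delta^{2/N}\qquad\text{on }[-1,1]\times(0,L].
\]

On this set, the averages of $w$ and $\bar G^m$ over a time interval of length $h$ differ by at most $C\delta^{2/N}/h$. By \eqref{e.BC}, $w(t',r)\geq w(t,r)-C\tau$ for $t'\geq t$. Also, $\bar G^m$ is H\"older continuous in time. Averaging over $[t,t+h]$ and over $[t-h,t]$ with $h=\delta^{1/N}$, we find $\kappa_1>0$ such that
\begin{equation}\label{e.close}
 |u(t,r)-G_A(t+\theta,r)|\leq C\tau^{\kappa_1}\qquad\text{on }[-\tfrac12,\tfrac12]\times[0,L].
\end{equation}

\step{3}{The shift is small.}
If $\theta>0$, we take $r=0$ and let $t\uparrow0$ in \eqref{e.close}. This gives $c\,\theta^{\beta\gamma}=G_A(\theta,0)\leq C\tau^{\kappa_1}$.

If $\theta<0$, we take $t=c_2\theta$ and $r\in\Sigma_{c_0}(t)$, where $c_2>0$ is small and fixed. By Lemma~\ref{l.loc} and Proposition~\ref{p.prelim}(ii), $r\leq L|t|^\beta$ and $u(t,r)\geq c|t|^{\beta\gamma}$. If $c_2$ is small enough, Proposition~\ref{p.G}(i) gives $G_A(t+\theta,r)=0$. So again $|\theta|^{\beta\gamma}\leq C\tau^{\kappa_1}$.

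By the H\"older continuity of $G_A$ in time, \eqref{e.close} therefore holds with $\theta=0$ and a smaller $\kappa_1$. Given $(t,r)$ near $(T,0)$ in the original variables, we apply this with $\tau=2|t-T|+r^{1/\beta}$ and obtain \eqref{e.main}. At $(T,0)$ itself, \eqref{e.main} follows by letting $r\to0$.
\end{proof}

\subsection{The front location}

\begin{proof}[End of the proof of Theorem~\ref{t.pme}]
Suppose that $u_{\rm in}$ vanishes near $0$. Let $\bar r(t)$ and $\rho(t):=\rho_*(A^{m-1}(T-t))^\beta$ be the radii of the holes of $u(t,\cdot)$ and $G_A(t-T,\cdot)$. The function $\bar r$ is nonincreasing by \eqref{e.BC}, and $\limsup_{t\uparrow T}\bar r/\rho\leq1$ by \eqref{e.main}.

Fix $h\in(0,1)$, $t_1<t_2<T$, and $0<R\leq\min\{1,\bar r(t_1)\}$. We use \eqref{e.V} with $L=0$, $r_0=(1-h)R$, and $t_*=2t_2-t_1$. This shows that
\begin{equation}\label{e.speed}
 \bar r(t_2)\geq(1-h)R\qquad\text{if}\qquad\sup_{t_1\leq t\leq t_2}u(t,R)\leq c_*\Big(\frac{h^2R^2}{2(t_2-t_1)}\Big)^\ell.
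\end{equation}
Taking $t_1=0$ and $R$ small, and using Proposition~\ref{p.prelim}, we see that $\bar r>0$ on $[0,T)$.

Next, $\sup_{r\leq\rho(t)}v(t,r)\to0$ as $t\uparrow T$. Indeed, take any $\vartheta$ and the corresponding $L$ from Lemma~\ref{l.loc}. For $r<L^{-1}(T-t)^\beta$ we have $v\leq C\vartheta^{1/(m+1)}$, and \eqref{e.main} covers the remaining $r$. So, for $t_1$ close to $T$, \eqref{e.speed} applies with $t_2=(t_1+T)/2$ and $R=\min\{\bar r(t_1),\rho(t_2)\}$. It gives
\[
 \frac{\bar r}\rho(t_2)\geq(1-h)\min\Big\{2^\beta\,\frac{\bar r}\rho(t_1),\,1\Big\}.
\]
For small $h$, iteration yields $\liminf_{t\uparrow T}\bar r/\rho\geq1-h$. We conclude by letting $h\to0$.
\end{proof}

\subsection{Sharpness of the decay assumption}

\begin{proposition}\label{p.sharp}
Let $g=0$, and let $u_{\rm in}$ be bounded and continuous, with $0\leq u_{\rm in}\leq c_*r^{2\ell}$ everywhere and $u_{\rm in}=c_*r^{2\ell}$ on $(0,1]$. Then \eqref{e.main} fails for all $T,A,\kappa,C>0$.
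\end{proposition}

In Leith's model, this means that $E_{\rm in}=\frac{64}{25}k^{-3}$ for $k\geq1$.

\begin{proof}
The function $V:=c_*(r^2/(1-t))^\ell$ solves $V_t=\Delta V^m$, and $u\leq V$ for $t<1$. So the blow-up time is at least $1$. By \eqref{e.BC}, $u>0$ for $0<r\leq1$. Fix $t_2<1$. On $[0,t_2]\times(0,1]$, the function $D:=V^m-w$ satisfies
\[
 D_t=a\Delta D+m(V^{m-1}-u^{m-1})\Delta V^m\leq a\Delta D+CD,\qquad a=mu^{m-1}\leq Cr^2.
\]
Lemma~\ref{l.mp} gives $D\leq Cr^{2m\ell+1}$. Thus $u/V\to1$ as $r\to0$, for each $t<1$. By Lemma~\ref{l.typeI}, the blow-up time is exactly $1$.

Now \eqref{e.main} at $r=0$ would force $T=1$. By Proposition~\ref{p.G}(ii), it would then imply that $u>V$ somewhere, which is false.
\end{proof}

\section{The Inviscid Limit}\label{s.visc}

We now take $m=3/2$ and $N=37/2$, so that $\ell=2$. Let $u$ and $u_\nu$ correspond to $E$ and $E_\nu$. With $c_L:=3\cdot108^2$,
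\[
 \int E\,dk=c_L\int u\,r\,dr,\qquad\eps_\nu=c_L\nu\int u_\nu r^{-5}dr,\qquad\eps(t)=c_L(N-2)w(t,0).
\]
We need one more lemma, which we prove last.

\begin{lemma}\label{l.cutoff}
Let $\nu>0$. Suppose that $g=0$ and $u_\nu\leq S$ on $[t_1,t_2]\times(0,R_1]$. Then there is $R_0=R_0(S,\nu,R_1)>0$ such that, for $t\in[t_1,t_2]$ and $R\leq R_0$,
\[
 u_\nu(t,R)\leq S\exp\Big(-\frac{\nu(t-t_1)}{128R^6}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.visc}]
\step{1}{The energy balance.}
Let $\chi$ be either $\chi_R:=(1+r^2/R^2)^{-2}$ or a smooth cutoff that equals $1$ near $r=0$. We integrate \eqref{e.pme} against $\chi\,r\,dr$, with an additional cutoff at $r=\delta$, and let $\delta\to0$. For any $\nu\geq0$, this gives, in integrated form,
\begin{equation}\label{e.energy}
 \frac d{dt}\int u_\nu\chi\,r\,dr=-(N-2)u_\nu^m(t,0)+\int(g-\nu r^{-6}u_\nu)\chi\,r\,dr+\int u_\nu^m\big(r\chi''+(3-N)\chi'\big)dr.
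\end{equation}
For $\nu>0$, the first term on the right vanishes by Lemma~\ref{l.cutoff}. Note that
\begin{equation}\label{e.chi}
 |r\chi_R''+(3-N)\chi_R'|\leq\frac{Cr\chi_R}{R^2+r^2}.
\end{equation}
By Gr\"onwall's inequality the energy is finite, and we may let $R\to\infty$. We find that
\begin{equation}\label{e.balance}
 \int E_\nu(t)\,dk+\int_0^t\eps_\nu=\int(E_{\rm in}+tf)\,dk=\int E(t)\,dk+\int_0^t\eps.
\end{equation}
By Proposition~\ref{p.wp}, as $\nu\downarrow0$, $u_\nu$ increases to an inviscid solution, which must be $u$. The first part of the theorem follows from \eqref{e.balance} by monotone convergence.

\step{2}{Little energy is lost before the crossover.}
Let $\tau:=\nu^{1/(6\beta-1)}=\tau_\nu$, so that $\tau^{-3\beta}=k_\nu$. Let $\tilde u$ and $\tilde u_\nu$ be the rescalings \eqref{e.rescale} of $u$ and $u_\nu$. Then $\tilde u_\nu$ solves \eqref{e.pme} with viscosity $1$, and its forcing vanishes for $r\leq c\tau^{-\beta}$. By Theorem~\ref{t.pme}, $\tilde u\to G_A$ locally uniformly, and $\tilde u\leq C(1+r)^\gamma$ on bounded time intervals. With the bounds of Section~\ref{s.prelim}, we also have
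\[
 \tilde u_\nu\leq\tilde u\leq C\min\{r^4t^{-2},r^\gamma\}\qquad\text{for }-T/\tau\leq t<0.
\]
We claim that, for $-T/\tau\leq t\leq-2$,
\begin{equation}\label{e.loss}
 \int(\tilde u-\tilde u_\nu)(t,r)\,r\,dr=\int_{-T/\tau}^t\int\tilde u_\nu r^{-5}\,dr\,ds\leq C\,\frac{\log|t|}{|t|}.
\end{equation}
The equality is \eqref{e.balance}. The region $r\geq1$ contributes at most $C\int_{-\infty}^ts^{-2}\log|s|\,ds$. For the region $r\leq1$, we use \eqref{e.energy} with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. This bounds its contribution by $C\tau^2+C\int_{-\infty}^t|s|^{-3}ds\leq Ct^{-2}$.

\step{3}{The limit.}
By Proposition~\ref{p.wp}, the family $\tilde u_\nu$ is locally equicontinuous. Every limit point $\hat G$ solves \eqref{e.pme} on $\R\times(0,\infty)$, with $\nu=1$ and $g=0$. It satisfies $\hat G\leq G_A$, and it vanishes at $r=0$ by Lemma~\ref{l.cutoff}. By \eqref{e.loss} and Fatou's lemma,
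\begin{equation}\label{e.past}
 \int(G_A-\hat G)(t,r)\,r\,dr\to0\qquad\text{as }t\to-\infty.
\end{equation}

These properties determine $\hat G$. Indeed, let $\hat G_1$ and $\hat G_2$ both have them. On bounded time intervals, $|\hat G_1^m-\hat G_2^m|\leq C(1+r)|\hat G_1-\hat G_2|$. We integrate \eqref{e.kato} against $\chi_R\,r\,dr$ and use \eqref{e.chi}. This shows that $\int|\hat G_1-\hat G_2|\chi_R\,r\,dr$ grows at an exponential rate of at most $C/R$. Letting $R\to\infty$, we see that $\int|\hat G_1-\hat G_2|\,r\,dr$ is nonincreasing. By \eqref{e.past}, it vanishes. So the whole family converges, and the limit depends only on $A$.

Finally, since $\beta(4-\gamma)=2$,
\[
 \eps_\nu(T+\tau s)=c_L\,\nu\tau^{-2}\int\tilde u_\nu(s,r)r^{-5}dr,\qquad \nu\tau^{-2}=\nu^{\frac{3x_*-5}{1+x_*}}.
\]
The integrand is dominated near $r=0$ by Lemma~\ref{l.cutoff}, and for large $r$ by $Cr^{\gamma-5}$. This gives the convergence, with $e_A(s):=c_L\int\hat G(s,r)r^{-5}dr$. The same bounds, with \eqref{e.balance} and \eqref{e.loss}, show that $\int(G_A-\hat G)(s,r)\,r\,dr<\infty$ for every $s$. Since $G_A(s,\cdot)$ has infinite energy, $\hat G(s,\cdot)\not\equiv0$. Hence $e_A(s)>0$.
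\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cutoff}]
On $(0,2R]$, let
\[
 V:=S\big(e^{-\lambda(t-t_1)}+R^{-2}(r-R)_+^2\big)^\ell,\qquad\ell\lambda:=\frac\nu{128R^6}.
\]
Then $V\geq S$ for $t=t_1$ and for $r=2R$. We have $V_t\geq-\ell\lambda V$ and $\nu r^{-6}\geq2\ell\lambda$. By \eqref{e.P}, $\Delta V^m\leq CS^{m-1}R^{-2}V$, which is at most $\ell\lambda V$ for $R$ small. So $V$ is a supersolution. Comparison, justified as for \eqref{e.V}, gives $u_\nu\leq V$. At $r=R$, this is the claim.
\end{proof}

\end{document}
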